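\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Untwisting and classification of quantum affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

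\begin{abstract}
In this paper, we determine the structure of the quantum affine vertex algebras attached to double Yangians and to untwisted and twisted quantum affine algebras. For every symmetrizable generalized Cartan matrix, we show that they are Cartan twists of one graded $\hbar$-adic vertex algebra, and we decide when Kong's filtration splits. In finite type, and at every complex level, we prove that this vertex algebra is the trivial deformation of the classical affine vertex algebra. This gives a closed formula for the associated graded algebra and a complete classification up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Restricted modules for an affine Lie algebra are the same as modules for an affine vertex algebra. A basic problem is to construct the corresponding objects for double Yangians and quantum affine algebras, and to compare them with the classical ones.

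Etingof and Kazhdan \cite{EK5} introduced quantum vertex operator algebras and gave examples by means of $R$-matrices. Li developed the theories of $\hbar$-adic quantum vertex algebras \cite{Li-h} and of $\phi$-coordinated modules \cite{Li-phi}. Jing, Kong, Li and Tan \cite{JKLT} showed how to deform a vertex algebra by a vertex bialgebra, a method related to the bicharacter construction of Borcherds \cite{B}.

Starting from Drinfeld presentations, Kong \cite{K23} attached quantum vertex algebras to untwisted quantum affinizations, and Kong and Li \cite{KL1} treated double Yangians. At level one in simply-laced type, these algebras have quotients that are bialgebra deformations of lattice vertex algebras; see \cite{KL2}. It is pointed out in \cite{K23} that no such realization was found starting from the affine vertex algebra. The classical limit was determined there for the integrable quotient in finite type.

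In \cite{K26}, Kong placed these examples and the twisted ones in a single family $X^\ell_{\hbar,\tau}(\g)$. Here $X=V$ (universal) or $X=L$ (integrable), $\ell$ is the level, and $\tau$ runs over a group $\mathfrak T$ whose identity $\varepsilon$ corresponds to the double Yangian. The main theorem of \cite{K26} gives a dense filtered subalgebra of $X^\ell_{\hbar,\tau}(\g)$ whose associated graded algebra is a dense subalgebra $X^\ell_\varepsilon(\g)$ of $X^\ell_{\hbar,\varepsilon}(\g)$. It does not describe this graded algebra, nor does it decide which members of the family are isomorphic.

In this paper, we address both questions. The algebra $X^\ell_{\hbar,\tau}(\g)$ depends only on the matrix $s$ with entries
\[
 s_{ij}(z)=\log\tau_{ij}^{\bullet,\bullet}(z)-\log\tau_{ji}^{\bullet,\bullet}(-z),
\]
and we write it as $X(s)$. For an arbitrary symmetrizable Cartan matrix, we prove that all the $X(s)$ are twists of a single graded $\hbar$-adic \emph{vertex} algebra $U$. Provided the generators $x_i^+$ are nonzero, $X(s)$ is isomorphic to the completion of its associated graded algebra if and only if $s=0$ (Theorem \ref{thm:untwist}).

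Now let $\g$ be finite dimensional, with symmetrized Cartan matrix $B$ and lacing number $r$. Put $k=r\ell$, and let $\bar X$ be the classical affine vertex algebra. Our main result (Theorem \ref{thm:main}) is that
\[
 U\cong \bar X[[\hbar]]
\]
at every level, including level zero and the critical level. Thus every $X(s)$ is a twist of $\bar X[[\hbar]]$ by its Cartan currents, which supplies the realization missing in \cite{K23}. For $s=0$, that is, for the associated graded algebra, the twist is given by
\[
 \vartheta(z)=B\,\frac{\tanh(k\hbar\partial_z)}{k}\log z .
\]
We then prove that $X(s)\cong X(s')$ if and only if $s$ and $s'$ are congruent under an explicit unitary group that does not depend on the level (Theorem \ref{thm:class}). In particular, the algebras attached to the double Yangian and to diagram automorphisms of different orders are pairwise non-isomorphic (Corollary \ref{coro:mu}). Such a non-isomorphism is stated without proof in the introduction of \cite{K26}. The triviality of $U$ fails in affine type (Remark \ref{rem:affine}), and we do not determine $U$ outside finite type.

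Weight-preserving first-order deformations of affine vertex algebras were classified in \cite{KQ,LQ}. Those results do not apply here, because the terms of order $\hbar^n$ in $U$ raise the weight by $n$. We use a Virasoro vector to control such terms, an idea that appears in the cohomology computations of Bakalov, De Sole and Kac \cite{BDK}. At the critical level there is no such vector. There we first deform the Feigin--Frenkel center in all types, using the equivalence of categories of Etingof and Kazhdan \cite{EK6}. For the $R$-matrix algebras of classical type, central elements were constructed in \cite{JKMY,BJK}.

The paper is arranged as follows. Section \ref{sec:def} recalls the algebras, and Section \ref{sec:twist} untwists them. Section \ref{sec:limit} determines the classical limit of $U$ and deforms its center. Section \ref{sec:rigid} proves the main theorem, and Section \ref{sec:class} gives the classification.

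We write $\N$ and $\Z_+$ for the nonnegative and the positive integers. The symbol $\partial$ denotes both $d/dz$ and the canonical derivation of a vertex algebra. The singular part of $Y(u,z)$ is written $u(z)_-$, and the modes of a current $a$ are written $a(n)$ or $a_n$.

\section{Quantum affine vertex algebra}\label{sec:def}

In this section, we fix notation and recall the algebras of \cite{K26}.

An \emph{$\hbar$-adic (nonlocal) vertex algebra} is a topologically free $\C[[\hbar]]$-module $X$ with a $\C[[\hbar]]$-bilinear vertex operator map that makes each $X/\hbar^NX$ a (nonlocal) vertex algebra. It is \emph{graded} if these quotients carry compatible $\Z$-gradings with
\[
 \deg\hbar=-1,\qquad \deg\vac=0,\qquad \deg u_nv=\deg u+\deg v-n-1 .
\]
We denote by $X[d]$ the inverse limit of the components of degree $d$.

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with relatively prime symmetrizing integers $r_i$ and $r=\operatorname{lcm}(r_i)$. Fix $\ell\in\C$ and put
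\[
 k=r\ell,\quad b_{ij}=r_ia_{ij},\quad B=(b_{ij}),\quad
 [n]=\frac{\sinh(n\hbar\partial)}{\sinh(\hbar\partial)},\quad B_\hbar=([b_{ij}]).
\]
For a matrix $g(\partial)$ over $\C[\partial][[\hbar]]$, set $g^*=g(-\partial)^{T}$. For a matrix $\theta(z)$ of series, set
\[
 (g^*\theta g)_{ij}=\sum_{a,b}g_{ai}(-\partial)g_{bj}(\partial)\theta_{ab}(z).
\]
We call $\theta$ \emph{skew} if $\theta_{ji}(-z)=-\theta_{ij}(z)$ for all $i,j$.

Let $\mathfrak S$ be the space of skew matrices with entries in the maximal ideal of $\C[[z,\hbar]]$. The equations defining $\mathfrak T$ in \cite{K26} say that the series $\log\tau^{\bullet,\bullet}_{ij}$ are arbitrary elements of this ideal, and that
\[
 \tau^{0,\bullet}_{ij}=\tau^{\bullet,0}_{ij}=-[k]\partial\log\tau^{\bullet,\bullet}_{ij},\qquad
 \tau^{0,0}_{ij}=[k]^2\partial^2\log\tau^{\bullet,\bullet}_{ij}.
\]
Substituting these into the presentation of $X^\ell_{\hbar,\tau}(\g)$ gives the following one, which involves only the matrix $s\in\mathfrak S$ of the introduction.

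\begin{de}
For $s\in\mathfrak S$, let $V(s)$ be the universal $\hbar$-adic nonlocal vertex algebra generated by $h_i,x_i^\pm$ $(i\in I)$ subject to the following relations, where $z=z_1-z_2$:
\begin{align}
 &[h_i(z_1),h_j(z_2)]=[b_{ij}][k]\big(\iota_{z_1,z_2}(z+k\hbar)^{-2}-\iota_{z_2,z_1}(z-k\hbar)^{-2}\big)+[k]^2s_{ij}''(z),\tag{R1}\label{R1}\\
 &[h_i(z_1),x_j^\pm(z_2)]=\pm x_j^\pm(z_2)\Big([b_{ij}]\big(\iota_{z_1,z_2}(z+k\hbar)^{-1}-\iota_{z_2,z_1}(z-k\hbar)^{-1}\big)-[k]s_{ij}'(z)\Big),\tag{R2}\label{R2}\\
 &x_i^+(z_1)x_j^-(z_2)-\iota_{z_2,z_1}\frac{z-b_{ij}\hbar}{z+b_{ij}\hbar}\,e^{s_{ij}(z)}x_j^-(z_2)x_i^+(z_1)\tag{R3}\label{R3}\\
 &\qquad=\frac{\delta_{ij}}{2r_i\hbar}\Big(z_1^{-1}\delta\Big(\frac{z_2}{z_1}\Big)-Y(E_i,z_2)\,z_1^{-1}\delta\Big(\frac{z_2-2k\hbar}{z_1}\Big)\Big),\notag\\
 &(z-b_{ij}\hbar)e^{s_{ij}(z)}x_i^\pm(z_1)x_j^\pm(z_2)=(z+b_{ij}\hbar)x_j^\pm(z_2)x_i^\pm(z_1),\tag{R4}\label{R4}\\
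 &\big((x_i^\pm)_0\big)^{1-a_{ij}}x_j^\pm=0\quad\text{for }i\ne j.\tag{R5}\label{R5}
\end{align}
Here
\[
 E_i=e^{-s_{ii}(2k\hbar)/2}\exp\big((y_i)_{-1}\big)\vac,\qquad
 y_i=-2e^{-k\hbar\partial}\,\frac{\sinh(\hbar\partial)}{\partial}\,h_i .
\]
For $\ell\in\Z_+$, the algebra $L(s)$ is defined by adding the relations $((x_i^\pm)_{-1})^{k/r_i}x_i^\pm=0$.
\end{de}

Relation \eqref{R3} is the relation $(\tau3)$ of \cite[Remark 5.6]{K26}. We use this form because it fixes the sign of $(x_i^+)_1x_i^-$, which is misprinted in the list of relations preceding that remark. The letter $X$ stands for $V$ or $L$, and $\ell\in\Z_+$ is understood when $X=L$. We refer to $h_i,x_i^\pm$ as \emph{the generators}, and write $h$ for the column vector $(h_i)$. Each $X(s)$ is an $\hbar$-adic quantum vertex algebra \cite[Proposition 5.8]{K26}.

\section{Deformation by Cartan twists}\label{sec:twist}

In this section, $A$ is arbitrary. We put a special case of the construction of \cite{JKLT} in infinitesimal form, and use it to remove the quantum Yang--Baxter operator of $X(s)$.

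\begin{de}
A \emph{Cartan action} on an $\hbar$-adic nonlocal vertex algebra $X$ is a family of commuting $\C[[\hbar]]$-linear operators $D_i(m)$ $(i\in I,\ m\in\N)$ that kill $\vac$ and satisfy two conditions.
\begin{enumerate}
\item[(D1)] $[D_i(m),Y(u,z)]=\sum_{p=0}^m\binom mp z^{m-p}Y(D_i(p)u,z)$ for all $u\in X$.
\item[(D2)] Each $X/\hbar^NX$ is a union of finite dimensional stable subspaces. On each of them the $D_i(0)$ are diagonalizable with integer eigenvalues, and the $D_i(m)$ with $m>0$ are nilpotent and almost all zero.
\end{enumerate}
We write $D_i(z)=\sum_mD_i(m)z^{-m-1}$, and $D(z)$ for the corresponding column vector.
\end{de}

For a matrix $\theta$ over $\C((z))[[\hbar]]$, define
\[
 \Omega_\theta(z)=\sum_{i,j\in I}\sum_{m,n\in\N}\frac{(-1)^n}{m!\,n!}\,\theta_{ij}^{(m+n)}(z)\,D_i(m)\ot D_j(n).
\]
This is obtained from $\theta_{ij}(z+t_1-t_2)$ by replacing $t_1^mt_2^n$ with $D_i(m)\ot D_j(n)$. Let $\sigma$ be the flip. If $\theta$ is skew, then
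\begin{equation}\label{eq:skew}
 \sigma\Omega_\theta(-z)\sigma=-\Omega_\theta(z).
\end{equation}
If $\Omega'$ is built in the same way from $D'(z)=g(\partial)D(z)$, then integration by parts gives
\begin{equation}\label{eq:change}
 \Omega'_\theta=\Omega_{g^*\theta g}.
\end{equation}

Assume that $\theta|_{\hbar=0}$ has entries in $z\C[[z]]$. On the tensor square of a subspace as in (D2), the eigenvalues of $\Omega_\theta(z)$ lie in $z\C[[z]]$. Hence $e^{\Omega_\theta(z)}$ converges, and $\Omega_\theta(z)$ is its logarithm. We define the \emph{twist} $X^\theta$ to be $X$ with the vertex operator map
\[
 Y^\theta(z)=Y(z)\,e^{\Omega_\theta(z)} .
\]
Condition (D1) yields
\begin{align}
 Y^\theta(z_1)(1\ot Y^\theta(z_2))&=Y(z_1)(1\ot Y(z_2))\,e^{\Omega^{12}_\theta(z_1-z_2)+\Omega^{13}_\theta(z_1)+\Omega^{23}_\theta(z_2)},\label{eq:triple}\\
 Y^\theta(z_2)(Y^\theta(z_0)\ot1)&=Y(z_2)(Y(z_0)\ot1)\,e^{\Omega^{12}_\theta(z_0)+\Omega^{13}_\theta(z_2+z_0)+\Omega^{23}_\theta(z_2)}.\notag
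\end{align}
So $X^\theta$ is an $\hbar$-adic nonlocal vertex algebra, as in \cite{JKLT}. It has the same derivation $\partial$ and the same Cartan action as $X$, and $(X^\theta)^{\theta'}=X^{\theta+\theta'}$.

We need the following results of \cite[Theorem 6.8, Lemma 5.11, Proposition 5.12]{K26}.

\begin{prop}\label{prop:source}
The algebra $X(0)$ is graded, with generators of degree $1$. It has a Cartan action, with $D_i(m)$ of degree $-m$, such that
\[
 D_i(z)x_j^\pm=\pm\delta_{ij}z^{-1}x_j^\pm,\qquad D_i(z)h_j=\delta_{ij}([k]z^{-2})\vac .
\]
For $s\in\mathfrak S$, there is an isomorphism $X(s)\cong X(0)^{-s/2}$ fixing the generators.
\end{prop}

In the notation of \cite{K26}, $D_i(m)$ is the derivative of the coaction $\rho$ along the tangent vector
\[
 e^{z\partial}\widehat x_j^\pm\mapsto\pm\delta_{ij}z^m,\qquad e^{z\partial}\widehat h_j\mapsto\delta_{ij}[k]\partial z^m .
\]
The last assertion is the case $\log\tau^{\bullet,\bullet}=s/2$ of the isomorphism $X^\ell_{\hbar,\tau}(\g)\cong\mathfrak D^\rho_\tau(X^\ell_{\hbar,\varepsilon}(\g))$.

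Define skew matrices $\theta_s=\theta_0-s/2$, where
\[
 (\theta_0)_{ij}=\frac12\log\frac{z+b_{ij}\hbar}{z-b_{ij}\hbar}=[b_{ij}]\sinh(\hbar\partial)\log z\ \in\ \hbar z^{-1}\C[z^{-1}][[\hbar]].
\]
Set
\[
 U=X(0)^{-\theta_0}.
\]

\begin{lem}\label{lem:heis}
Put $C=\cosh(k\hbar\partial)B_\hbar$. Then in $U$ we have
\begin{equation}\label{eq:heis}
 h(z)_-=C\,D(z),\qquad h_i(z)_-h_j=([k]C_{ij}z^{-2})\vac .
\end{equation}
\end{lem}

\begin{proof}
In $X(0)$ we have $h(z)_-=e^{k\hbar\partial}B_\hbar D(z)$. Indeed, both sides kill $\vac$, and by \eqref{R1} and \eqref{R2} they have the same commutators with the generating fields. Twisting by $-\theta_0$ subtracts $[k]\sinh(\hbar\partial)B_\hbar D(z)=\sinh(k\hbar\partial)B_\hbar D(z)$ from the fields $Y(h_i,z)$. This proves the first formula, and the second follows from it.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:untwist}
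Let $A$ be any symmetrizable generalized Cartan matrix.
\begin{enumerate}
\item $U$ is a graded $\hbar$-adic vertex algebra. For every $s\in\mathfrak S$ we have $X(s)\cong U^{\theta_s}$, and the quantum Yang--Baxter operator is $S_s(z)=e^{-2\Omega_{\theta_s}(z)}$.
\item Suppose that $x_i^+\neq0$ in $U$ for all $i$. Then $X(s)\cong X(0)$ as $\hbar$-adic quantum vertex algebras if and only if $s=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The twist preserves the grading, since $\theta_0$ is a function of $\hbar/z$. Write $\Omega=\Omega_{\theta_0}$. Proposition \ref{prop:source} gives, for signs $a,b$,
\begin{gather*}
 \Omega(x_i^a\ot x_j^b)=ab\,(\theta_0)_{ij}\,x_i^a\ot x_j^b,\qquad
 \Omega(h_i\ot x_j^\pm)=\pm\big([k](\theta_0)'_{ij}\big)\,\vac\ot x_j^\pm,\\
 \Omega(h_i\ot h_j)=-\big([k]^2(\theta_0)''_{ij}\big)\,\vac\ot\vac .
\end{gather*}
Let $u,v$ lie in the span of $\vac$ and the generators, which is stable under $D$. Relations \eqref{R1}--\eqref{R4} with $s=0$ imply
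\[
 Y(u,z_1)Y(v,z_2)\sim Y(z_2)(1\ot Y(z_1))\,\sigma e^{2\Omega(z_1-z_2)}(u\ot v)
\]
in $X(0)$. Here $\sim$ means equality modulo each $\hbar^N$ after multiplication by a power of $z_1-z_2$. By \eqref{eq:triple} and \eqref{eq:skew}, the fields of $u$ and $v$ are therefore mutually local in $U/\hbar^NU$. The generators still generate $U/\hbar^NU$, because the twist is trivial modulo $\hbar$. Hence $U/\hbar^NU$ is a vertex algebra.

Proposition \ref{prop:source} gives $X(s)\cong U^{\theta_s}$. The operator $e^{-2\Omega_{\theta_s}(z)}$ satisfies the hexagon identities by (D1), and on generators it agrees with the operator of \cite[Remark 5.7]{K26}. So the two operators coincide.

(2) The series $S_0(z)-1$ involves only negative powers of $z$. If $X(s)\cong X(0)$, then the same holds for $S_s(z)-1$. Evaluating on $x_i^+\ot x_j^+$, we find that $e^{s_{ij}-2(\theta_0)_{ij}}$ lies in the group $1+z^{-1}\C[z^{-1}][[\hbar]]$. Then $e^{s_{ij}}$ lies in this group and in $\C[[z,\hbar]]$, so $s_{ij}=0$.
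\end{proof}

\section{Classical limit and center}\label{sec:limit}

From now on, $A$ is indecomposable of finite type, except in Remark \ref{rem:affine}. Let $\g$ be the corresponding simple Lie algebra, with invariant form normalized by $(h_i,h_j)=b_{ij}$. Let $\bar V$ be the universal affine vertex algebra for the form $k(\cdot,\cdot)$, that is, of level $\ell$. Let $\bar L$ be its simple quotient. Both are graded by a weight operator $L_0$.

Modulo $\hbar$, relations \eqref{R1}--\eqref{R5} with $s=0$ become the current presentation of the affine Lie algebra $\hat\g$ (see \cite[Remark 2.5]{K23}). Hence $U/\hbar U$ is a quotient of $\bar V$.

Let $s^{\mathrm{id}}$ be the parameter of the untwisted quantum affine algebra \cite[Appendix B]{K26}:
\[
 s^{\mathrm{id}}_{ij}=f_0(z-b_{ij}\hbar)-f_0(z+b_{ij}\hbar),\qquad f_0(z)=\log\frac{e^{z/2}-e^{-z/2}}{z}.
\]
It is divisible by $\hbar$, so $X(s^{\mathrm{id}})/\hbar X(s^{\mathrm{id}})=U/\hbar U$. Below, $\phi$-coordinated modules are taken with $\phi(x,z)=xe^z$.

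\begin{lem}\label{lem:W}
There is a $\phi$-coordinated $V(s^{\mathrm{id}})$-module $W$ with $W/\hbar W=\bar V$ that has the following properties. For a generator $a$, write $Y_W(a,z)=\sum_ma_W(m)z^{-m}$.
\begin{enumerate}
\item $a_W(m)$ reduces to $a(m)$ modulo $\hbar$.
\item Every vector of $\bar V$ killed by $\g[t]$ lifts to a vector of $W$ killed by all $a_W(m)$ with $m\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 4.2]{EK6} and its proof, there is a functor $F$ from the deformed category $\mathcal O$ of the affine Kac--Moody algebra to the category $\mathcal O$ of its quantization. It is the identity on the underlying weight-graded $\C[[\hbar]]$-modules, and $F(M[[\hbar]])$ is a deformation of $M$.

Put $W=F(\bar V[[\hbar]])$. Through the Drinfeld generators \cite{Beck}, $W$ is a restricted module of level $\ell$ for the quantum affinization. By \cite{K23} and \cite[Lemma 8.6, Proposition B.1]{K26}, it is a $\phi$-coordinated $V(s^{\mathrm{id}})$-module. With $q=e^\hbar$, the field of $x_i^+$ is a multiple of $X_i^+(z)$, and that of $x_i^-$ is $X_i^-(zq^{-k})\Phi_i^+(zq^{-k/2})^{-1}$. The mode $(h_i)_W(m)$ is a multiple of $H_{i,m}$. These multiples are $1$ modulo $\hbar$, which gives (1). Moreover, a vector killed by all Drinfeld generators of nonnegative index is killed by all $a_W(m)$ with $m\ge0$.

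A homogeneous vector $y\in\bar V$ killed by $\g[t]$ is the image of the vacuum under a morphism $\bar V'\to\bar V$, where $\bar V'$ is $\bar V$ with its degree shifted. For reasons of weight, the top vector of $F(\bar V'[[\hbar]])$ is killed by the Drinfeld generators of nonnegative index. Its image in $W$ is the lift of $y$ required in (2).
\end{proof}

\begin{lem}\label{lem:zhu}
There is a linear map $\psi:\bar V\to\bar V$, with $\psi-1$ strictly lowering the weight, such that $v\in\bar V$ acts on $W/\hbar W$ by $Y(z^{L_0}\psi(v),z)$.
\end{lem}

\begin{proof}
By Zhu's change of variables, in the form of \cite[Section 5]{Li-F}, the map $Y[u,x]=Y(e^{xL_0}u,e^x-1)$ is a vertex algebra structure on $\bar V$. For this structure, $u\mapsto Y(z^{L_0}u,z)$ is a $\phi$-coordinated module.

The new modes of $a\in\g$ are $a[m]=a\ot(\log(1+t))^m$, and they satisfy the affine relations of level $\ell$. So there is a homomorphism $\psi$ from $\bar V$ to the new structure with $\psi(a(m)v)=a[m]\psi(v)$. Since $a[m]-a(m)$ involves only the $a(p)$ with $p>m$, the map $\psi-1$ lowers the weight. The two $\phi$-coordinated module structures in the statement agree on the generators, so they are equal.
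\end{proof}

\begin{prop}\label{prop:pbw}
We have $U/\hbar U\cong\bar X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:zhu}, $\bar V$ acts faithfully on $W/\hbar W$. For $X=V$, this action factors through the surjection $\bar V\to U/\hbar U$, which is therefore injective. For $X=L$, the assertion is the theorem of \cite{K23} that $L(s^{\mathrm{id}})/\hbar L(s^{\mathrm{id}})\cong\bar L$.
\end{proof}

In particular, the hypothesis of Theorem \ref{thm:untwist}(2) holds in finite type. The next result has content only at the critical level $\ell=-h^\vee$.

\begin{prop}\label{prop:center}
Let $X=V$. Every central element of $\bar V[d]$ lifts to a central element of $U[d]$.
\end{prop}

\begin{proof}
Let $v\in U[d]$ and $n\ge1$. Suppose that, for all generators $a$ and all $j\ge0$,
\[
 a_jv\equiv\hbar^n\beta_j(a)\pmod{\hbar^{n+1}},\qquad \beta_j(a)\in\bar V[d+n-j].
\]
It suffices to find $v'\in\bar V[d+n]$ with $a(j)v'=\beta_j(a)$ for all $a$ and $j$. We can then subtract $\hbar^n$ times a homogeneous lift of $v'$ from $v$, and iterate.

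Since $C$ is invertible, \eqref{eq:heis} shows that $D_i(m)v\in\hbar^nU$. Let $\theta=\theta_{s^{\mathrm{id}}}$, which is divisible by $\hbar$. Modulo $\hbar^{n+1}$, the operator $\Omega_\theta$ kills every tensor having $v$ as a factor. Hence, in $V(s^{\mathrm{id}})=U^\theta$ modulo $\hbar^{n+1}$, the products $a_jv$ are those of $U$. By \eqref{eq:triple}, the fields of $a$ and $v$ are also mutually local there. The commutator formula for $\phi$-coordinated modules \cite[Section 5]{Li-phi} gives
\[
 [a_W(p),Y_W(v,z)]\equiv z^p\sum_{j\ge0}\frac{p^j}{j!}\,Y_W(a_jv,z)\pmod{\hbar^{n+1}}.
\]

Apply this for $p\ge0$ to the lift $w_0$ of $\vac$ given by Lemma \ref{lem:W}(2). The coefficients of $Y_W(v,z)w_0$ are killed modulo $\hbar^n$ by all $a_W(p)$ with $p\ge0$. Using Lemma \ref{lem:W}(2) $n$ times, we see that each coefficient is congruent modulo $\hbar^n$ to a vector killed by these operators exactly. Subtract these vectors, divide by $\hbar^n$, and apply Lemma \ref{lem:zhu}. We obtain a series $\gamma(z)$ with coefficients in $\bar V$ such that
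\[
 a(p)\gamma(z)=z^p\,e^{z\partial}z^{L_0}\psi\Big(\sum_j\frac{p^j}{j!}\beta_j(a)\Big)\qquad\text{for }p\ge0 .
\]
The coefficient of $z^e$ on the right has weight $e-p$. So we may assume that the coefficient of $z^e$ in $\gamma(z)$ has weight $e$. Write $e^{-z\partial}\gamma(z)=\sum_{e\ge0}\gamma_ez^e$, with $\gamma_e\in\bar V[e]$.

We have $e^{-z\partial}a(p)e^{z\partial}=a\ot(t+z)^p$. Divide the last display by $z^p$ and take the $m$-th finite difference in $p$ at $p=0$. This gives
\[
 z^{-m}a(m)\sum_e\gamma_ez^e=z^{L_0}\psi\Big(\sum_{j\ge m}c_{mj}\beta_j(a)\Big),\qquad\text{where }(e^x-1)^m=\sum_jc_{mj}x^j .
\]
Now $c_{mm}=1$, and $\psi-1$ lowers the weight. The component of weight $d+n-m$ therefore reads $a(m)\gamma_{d+n}=\beta_m(a)$. We take $v'=\gamma_{d+n}$.
\end{proof}

We shall also let the level vary. Let $R=\C[\kappa]$ or $\C[\kappa^{\pm1}]$, and let $\bar V_R$ be the universal affine vertex algebra over $R$ for the form $\kappa(\cdot,\cdot)$. Write $U^\ell$ for the algebra $U$ with $X=V$ and level $\ell$.

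\begin{prop}\label{prop:family}
There is a graded $\hbar$-adic vertex algebra $\cU$ over $R$ with a Cartan action, such that $\cU\cong\bar V_R[[\hbar]]$ as a graded module and $\cU/\hbar\cU\cong\bar V_R$ as a vertex algebra. It satisfies \eqref{eq:heis} with $k=\kappa$. Moreover, $\cU/(\kappa-r\ell)\cU\cong U^\ell$ whenever $\kappa-r\ell$ is not a unit of $R$.
\end{prop}

\begin{proof}
Let $\ell$ run over the levels just described, and put
\[
 P_N=\bigoplus_d\prod_\ell(U^\ell/\hbar^NU^\ell)[d].
\]
The degrees are bounded below by Proposition \ref{prop:pbw}, so $P_N$ is a vertex algebra. Let $\kappa$ act by $r\ell$ on the factor $\ell$. Let $\cU_N$ be the vertex subalgebra over $R[\hbar]$ generated by the diagonal elements $h_i,x_i^\pm$.

The formulas of Proposition \ref{prop:source} are polynomial in $k$ at each order in $\hbar$. So $\cU_N$ is stable under the $D_i(m)$, hence under $Y^{\theta_0}$, and $Y^{\theta_0}$ agrees with $Y$ on $\cU_N/\hbar\cU_N$. Relations \eqref{R1}--\eqref{R5} are also polynomial in $k$ at each order, and they hold for $Y^{\theta_0}$ with $k=\kappa$ and $s=0$. Thus $\cU_N/\hbar\cU_N$ is a quotient of $\bar V_R$.

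The composite $\bar V_R\to\cU_N/\hbar\cU_N\to\prod_\ell U^\ell/\hbar U^\ell$ is injective by Proposition \ref{prop:pbw}. Each $U^\ell/\hbar^NU^\ell$ is free over $\C[\hbar]/(\hbar^N)$. It follows that the PBW monomials lift to a basis of $\cU_N$ over $R[\hbar]/(\hbar^N)$. Take $\cU=\varprojlim\cU_N$. The specializations are induced by the projections to the factors.
\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section, we prove that $U$ is the trivial deformation of $\bar X$. We treat two situations together.
\begin{itemize}
\item If $\ell\ne-h^\vee$, we take $R=\C$ and $\kappa=k$.
\item For the critical level, we take $R=\C[\kappa^{\pm1}]$, and we let $U$ and $\bar X$ stand for $\cU$ and $\bar V_R$. At the end we specialize $\kappa$ to $-rh^\vee$.
\end{itemize}
In both cases $\lambda=\kappa+rh^\vee$ is a nonzero element of $R$.

Let $\omega=\frac12\sum_aJ^a(-1)J_a\in\bar X[2]$, where $\{J^a\}$ and $\{J_a\}$ are dual bases of $\g$. By the Sugawara construction, $\omega_{m+1}=\lambda L_m$ for $m\ge-1$. Here the $L_m$ are defined over $R$, $L_{-1}=\partial$, and $L_0$ is the weight operator. If $\partial v=0$, then $v$ is central and so $L_0v=0$. Thus $\partial$ is injective in positive weights.

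Let $\cA$ be the closed $R[[\hbar]]$-span of $\vac$ and the $\partial^mh_i$. The quotient $U/\cA$ has no $\hbar$-torsion and no $\lambda$-torsion. Set
\[
 \cN=\{v\in U\mid u_mv\in\cA\text{ for }u\in\cA,\ m\ge0\},\qquad
 \cZ=\{v\in U\mid u_mv\in\lambda U\text{ for }u\in U,\ m\ge0\}.
\]
These submodules are closed and stable under $\partial$, and they contain $v$ whenever they contain $\hbar v$. If $R=\C$, then $\cZ=U$.

\begin{lem}\label{lem:rigid}
Suppose that $\omega$ has a lift $\wt\omega\in U[2]\cap\cN\cap\cZ$. Then there is an isomorphism $\Psi:\bar X[[\hbar]]\to U$ of graded $\hbar$-adic vertex algebras, equal to the identity modulo $\hbar$, such that $\Psi(h)=M(\partial)h$ for a matrix $M\equiv1\pmod{\hbar\partial}$ with entries in $R[[\hbar\partial]]$.
\end{lem}

\begin{proof}
By skew symmetry, the operators $\wt L_m=\lambda^{-1}\wt\omega_{m+1}$ $(m\ge-1)$ are defined on $U$ and preserve $\cA$. The commutator formula
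\[
 [\wt L_m,u_p]=\sum_{j=0}^{m+1}\binom{m+1}j(\wt L_{j-1}u)_{m+1+p-j}
\]
shows that they preserve $\cN$ and $\cZ$ as well.

We first modify $\wt\omega$ so that $\wt L_{-1}=\partial$. Suppose that $\wt L_{-1}=\partial+\hbar^n\wt\delta$ with $n\ge1$. Then $\wt\delta$ is a derivation of $U$. Its reduction $\delta$ is a derivation of $\bar X$ that raises the weight by $n+1$. The vector $\wt u=\wt\delta\,\wt\omega$ lies in $U[n+3]\cap\cN\cap\cZ$, and its reduction $u=\delta\omega$ satisfies
\[
 u_0=\lambda[\delta,\partial]=0,\qquad u_1=\lambda[\delta,L_0]=-(n+1)\lambda\delta .
\]
Skew symmetry turns $u_0\omega=0$ into $\sum_{j\ge0}\frac{(-\partial)^j}{j!}L_{j-1}u=0$. Cancelling one $\partial$ and using $L_0u=(n+3)u$, we get
\[
 (n+2)u=\partial\sum_{j=2}^{n+4}\frac{(-\partial)^{j-2}}{j!}L_{j-1}u .
\]
Define
\[
 \wt v=\frac1{(n+1)(n+2)}\sum_{j=2}^{n+4}\frac{(-\partial)^{j-2}}{j!}\wt L_{j-1}\wt u\ \in\ U[n+2]\cap\cN\cap\cZ .
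\]
Its reduction $v$ satisfies $u=(n+1)\partial v$. Since $(\partial v)_1=-v_0$, we get $v_0=\lambda\delta$. So $\wt\omega-\hbar^n\wt v$ again satisfies the hypothesis, and for this vector $\wt L_{-1}\equiv\partial\pmod{\hbar^{n+1}}$. Passing to the limit, we may assume that $\wt L_{-1}=\partial$.

Now $T=\wt L_0$ is $R[[\hbar]]$-linear, preserves degrees, reduces to $L_0$, and satisfies
\begin{equation}\label{eq:T}
 T(u_mv)=(Tu)_mv+u_m(Tv)-(m+1)u_mv .
\end{equation}
The space $U[d]$ is complete for the filtration by the $\hbar^jU[d+j]$, and $T$ acts on the $j$-th quotient $\bar X[d+j]$ by $d+j$. Hence $T-d$ is bijective on $\hbar U[d+1]$. So each $v\in\bar X[d]$ has a unique lift $\Psi(v)\in U[d]$ with $T\Psi(v)=d\,\Psi(v)$. By \eqref{eq:T} and uniqueness, $\Psi$ is a homomorphism of vertex algebras. Its $\hbar$-linear extension is an isomorphism.

Finally, $T$ preserves $\cA$, and the same argument inside $\cA$ shows that $\Psi(h_i)\in\cA\cap U[1]$. This gives the matrix $M$.
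\end{proof}

Put $\nu=[\kappa]/\kappa$. It is a power series in $\hbar^2\partial^2$ with constant term $1$, and its coefficients are polynomials in $\kappa$. For any matrix $M(\partial)$, the currents $h'=Mh$ satisfy
\begin{equation}\label{eq:gram}
 h'_i(z)_-h'_j=\kappa\,\big((M\nu CM^*)_{ij}\,z^{-2}\big)\vac
\end{equation}
by \eqref{eq:heis}.

\begin{lem}\label{lem:nonzero}
The hypothesis of Lemma \ref{lem:rigid} holds if $\ell\ne0$.
\end{lem}

\begin{proof}
First, $\omega$ has a lift $\omega'\in U[2]\cap\cZ$. This is clear if $R=\C$. In the critical case, Proposition \ref{prop:center} gives a central lift in $U/\lambda U$. Lift it to $U[2]$, and correct it by an element of $\lambda U[2]$ so that its reduction modulo $\hbar$ is $\omega$.

By \eqref{eq:gram}, the currents $h^\circ=(\nu CB^{-1})^{-1/2}h$ satisfy the classical Heisenberg relations for the nondegenerate form $\kappa B$. Their zero modes are diagonalizable, and the degrees in $U/\hbar^NU$ are bounded below. So the Fock decomposition provides a canonical projection $\Pi$ of $U$ onto the joint kernel of the $h_i^\circ(m)$, $m\ge0$. It preserves degrees and commutes with reduction modulo $\hbar$ and modulo $\lambda$.

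Let $\omega^\circ=\frac1{2\kappa}\sum_{i,j}(B^{-1})_{ij}h_i^\circ(-1)h_j^\circ$, and put
\[
 \wt\omega=\Pi\omega'+\lambda\omega^\circ .
\]
Both summands lie in $\cN$. Modulo $\hbar$, the vector $\omega'-\lambda\omega^\circ$ commutes with the Heisenberg currents, and $\Pi\omega^\circ=0$. So $\wt\omega$ lifts $\omega$. Modulo $\lambda$, the vector $\omega'$ is central, hence fixed by $\Pi$. So $\wt\omega\in\cZ$.
\end{proof}

At level zero the Heisenberg algebra is commutative and there is no such projection. We use the Weyl group instead.

\begin{lem}\label{lem:zero}
The hypothesis of Lemma \ref{lem:rigid} holds if $\ell=0$.
\end{lem}

\begin{proof}
Here $\cZ=U$, and the $D_j(m)$ kill the $h_i$. Hence $h_i(-1)h_j\in\cN$. Choose root vectors $e_\alpha$ with $(e_\alpha,e_{-\alpha})=1$. It suffices to lift each $e_\alpha(-1)e_{-\alpha}$ to $\cN\cap U[2]$.

We begin with a simple root, and compute with the products of $X(0)$. By \eqref{R3}, the singular part of $Y(x_i^+,z)x_i^-$ is $(\vac-E_i)/(2r_i\hbar z)$. By (D1), $D_j(m)$ multiplies the series $Y(x_i^+,z)x_i^-$ by $\delta_{ij}(z^m-\delta_{m,0})$. Therefore
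\[
 D_j(m)\,(x_i^+)_{-1}x_i^-=\delta_{ij}\delta_{m,1}\frac{\vac-E_i}{2r_i\hbar}.
\]
The operator $y=(y_i)_{-1}$ has degree $0$, is divisible by $\hbar$, and commutes with the $D_j(m)$. Also $E_i=e^y\vac$. So the vector
\[
 v_i=\frac{y}{e^y-1}\,(x_i^+)_{-1}x_i^-
\]
satisfies $D_j(m)v_i=-\delta_{ij}\delta_{m,1}\,y_i/(2r_i\hbar)\in\cA$. By \eqref{eq:heis}, $v_i$ is a lift of $x_i^+(-1)x_i^-$ in $\cN\cap U[2]$. Since $\partial h_i\in\cN$, the vector $x_i^-(-1)x_i^+$ has such a lift too. This proves the lemma for $\g=\mathfrak{sl}_2$, so Lemma \ref{lem:rigid} applies in that case.

For general $\g$, fix $i$. In $X(0)$, the elements $[r_i]^{-1}h_i$ and $x_i^\pm$ satisfy the level zero relations for $\mathfrak{sl}_2$, with $\hbar$ replaced by $r_i\hbar$. The resulting homomorphism intertwines the rank one Cartan action with $D_i$, and its image is killed by the $D_j(m)$ with $j\ne i$. So it is also a homomorphism of the untwisted algebras.

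By the rank one case, $U[1]$ contains currents $e^+,\check h,e^-$ satisfying the classical $\mathfrak{sl}_2$ relations. They lift $x_i^+,h_i/r_i,x_i^-$, they are killed by the $D_j(m)$ with $j\neq i$, and $\check h=\chi(\partial)h_i$ with $\chi$ invertible. The zero modes $e^\pm_0$ are locally nilpotent modulo $\hbar^N$, because they shift the root weight and each degree is finite dimensional. Thus
\[
 n_i=\exp(e^+_0)\exp(-e^-_0)\exp(e^+_0)
\]
is a graded automorphism of $U$ that lifts the simple reflection.

The automorphism $n_i$ sends $h_i$ to $-h_i$. By \eqref{eq:heis}, the singular part of $h_l-C_{li}C_{ii}^{-1}h_i$ involves only the $D_j$ with $j\neq i$. So this vector commutes with $e^\pm$ and is fixed by $n_i$. Hence $n_i$ preserves $\cA$, and therefore $\cN$. Every root is conjugate to a simple root under the Weyl group, so the images of the $v_j$ under products of the $n_i$ give all the required lifts.
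\end{proof}

Give $\bar X[[\hbar]]$ its standard Cartan action $D^{\cl}(z)=B^{-1}h(z)_-$. Put
\[
 \vartheta(z)=B\,\frac{\tanh(k\hbar\partial)}{k}\log z,
\]
which means $\hbar B/z$ when $k=0$. The following is the main result of the paper.

\begin{thm}\label{thm:main}
Let $\g$ be a finite dimensional simple Lie algebra. Let $X=V$ and $\ell\in\C$, or $X=L$ and $\ell\in\Z_+$. Then there is an isomorphism of graded $\hbar$-adic vertex algebras
\[
 \Psi:\bar X[[\hbar]]\longrightarrow U,
\]
and a matrix $\Gamma\equiv1\pmod{\hbar\partial}$ over $\C[[\hbar\partial]]$, such that
\begin{equation}\label{eq:Gamma}
 \Psi^{-1}D(z)\Psi=\Gamma D^{\cl}(z),\qquad \Gamma^*B_\hbar\Gamma=\frac{\nu}{\cosh(k\hbar\partial)}\,B .
\end{equation}
Consequently, for every $s\in\mathfrak S$,
\[
 X(s)\cong\bar X[[\hbar]]^{\,\vartheta-\frac12\Gamma^*s\Gamma}.
\]
In particular, the associated graded algebra $X^\ell_\varepsilon(\g)$ of \cite{K26} is isomorphic to $\bigoplus_{d\in\Z}\prod_{j\ge0}\hbar^j\bar X[d+j]$ with the vertex operator map $Y(z)e^{\Omega_\vartheta(z)}$.
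\end{thm}

\begin{proof}
Lemmas \ref{lem:rigid}, \ref{lem:nonzero} and \ref{lem:zero} give $\Psi$ and $M$, after specializing $\kappa$ in the critical case. We claim that
\begin{equation}\label{eq:M}
 M\nu CM^*=B .
\end{equation}
For $k\ne0$, this follows from \eqref{eq:gram}, since the $\Psi(h_i)$ satisfy the classical relations.

For $k=0$, we work in the family $\cU$ over $\C[\kappa]$, and put $h'=Mh$. By \eqref{eq:gram}, we have $h'_j(p)h'_i=\kappa\gamma_{jip}\vac$ with scalars $\gamma_{jip}$. The claim says that $\gamma_{jip}$ vanishes at $\kappa=0$ for $p\ge2$. Let $\omega'\in\cU$ lift $\Psi(\omega)$. Then
\[
 h_i'(m)\omega'=\lambda\delta_{m,1}h'_i+\kappa c_{im}\qquad(m\ge0)
\]
for some $c_{im}\in\cU$. The operators $h'_j(p)$ and $h'_i(1)$ commute. Applying both to $\omega'$ and dividing by $\kappa$, we get
\[
 \lambda\gamma_{jip}\vac=h_i'(1)c_{jp}-h'_j(p)c_{i1}\qquad(p\ge2).
\]
At $\kappa=0$, the right side lies in $\Psi(\bar V_{>0}[[\hbar]])$, because the positive weight part $\bar V_{>0}$ is an ideal of $\bar V$ at level zero. Hence the left side vanishes there, and \eqref{eq:M} follows.

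By \eqref{eq:heis}, we have $\Psi D^{\cl}(z)\Psi^{-1}=B^{-1}MC\,D(z)$. So \eqref{eq:Gamma} holds with $\Gamma=C^{-1}M^{-1}B=\nu M^*$. Since $\nu\sinh(\hbar\partial)=\sinh(k\hbar\partial)/k$, we obtain $\Gamma^*\theta_0\Gamma=\vartheta$. The remaining assertions follow from \eqref{eq:change} and Theorem \ref{thm:untwist}.
\end{proof}

\begin{rem}\label{rem:affine}
The finite type hypothesis cannot be dropped. Let $A$ be of affine type with $a_{ij}\in\{0,-1\}$ for $i\ne j$. Let $(n_i)$ be a positive null vector of $A$, and put $K=\sum_in_ih_i$. We have $[b]\equiv b+\frac{b^3-b}6\hbar^2\partial^2\pmod{\hbar^4}$. So \eqref{eq:heis} gives
\[
 K(z)_-\equiv0\pmod{\hbar^2},\qquad K_3K\equiv6k\hbar^2\Big(\sum_in_i^2\Big)\vac\pmod{\hbar^3}.
\]
In a trivial deformation, the first congruence would make the first two $\hbar$-coefficients of $K$ central, and so $K_3K\equiv0\pmod{\hbar^4}$. Hence $U$ is a nontrivial deformation whenever $\ell\ne0$ and $U\ne0$. This occurs for $X=V$ and $\ell=1$, by the lattice realization in \cite{KL2}.
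\end{rem}

\section{Isomorphism classes}\label{sec:class}

In this section, we classify the algebras $X(s)$. Let $\Phi$ be the root system of $\g$, and let $\Aut(\Phi)$ act on coordinates with respect to the simple roots. Define
\[
 \cG=\big\{g\in GL_I(\C[\partial][[\hbar]])\ \big|\ g^*B_\hbar g=B_\hbar,\ \ g\equiv w\ (\mathrm{mod}\ \hbar\partial)\text{ for some }w\in\Aut(\Phi)\big\}.
\]
This group acts on $\mathfrak S$ by $s\mapsto g^*sg$, and it fixes $\theta_0$. It depends on neither $\ell$ nor $X$.

We use the following case of nondegeneracy in the sense of \cite{EK5}.

\begin{lem}\label{lem:nondeg}
The map $\bar X\ot\bar X\ot\C((z))\to\bar X((z))$ given by $u\ot v\ot f\mapsto f(z)Y(u,z)v$ is injective.
\end{lem}

\begin{proof}
Simple vertex operator algebras are nondegenerate \cite{Li-nd}, which covers $\bar L$. For $\bar V$, pass to the associated graded algebra of the PBW filtration, which is the polynomial algebra in the $\partial^mJ^a$. We must show that the elements $\partial^mJ^a$ and $e^{z\partial}\partial^mJ^a$ are algebraically independent over $\C((z))$. Take finitely many of them, and set $\partial^pJ^a=0$ for all sufficiently large $p$. They become linear forms, which are linearly independent by Hermite interpolation at the points $0$ and $z$.
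\end{proof}

\begin{lem}\label{lem:realize}
For every $g\in\cG$, there are an automorphism $\varphi$ of $U$ and an odd scalar series $\chi\in\hbar\partial\,\C[\partial][[\hbar]]$ such that $\varphi D(z)\varphi^{-1}=e^{-\chi}g\,D(z)$.
\end{lem}

\begin{proof}
Identify $U$ with $\bar X[[\hbar]]$ by Theorem \ref{thm:main}, and put $g_1=\Gamma^{-1}g\Gamma$. By \eqref{eq:Gamma}, $g_1^*Bg_1=B$. So $g_1=e^\chi we^\eta$, where $w\in\Aut(\Phi)$, $\chi$ is an odd scalar series, and $\eta=\sum_{n\ge1}\eta_n\partial^n$ is traceless and divisible by $\hbar$. With respect to $B$, the matrix $\eta_n$ is symmetric for odd $n$ and antisymmetric for even $n$.

It suffices to find automorphisms that act on the column $B^{-1}h$ by $w$ and by $e^\eta$. The first comes from an automorphism of $\g$ normalizing $\h$.

For the second, let $h_\alpha=[e_\alpha,e_{-\alpha}]$ and $v_\alpha=e_\alpha(-1)e_{-\alpha}+e_{-\alpha}(-1)e_\alpha$. For $b\in\h$ and $m\ge0$, we have $b(m)v_\alpha=2\delta_{m,1}\alpha(b)h_\alpha$. Hence
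\[
 (v_\alpha)_0\,b=2\alpha(b)\,\partial h_\alpha .
\]
The operators $b\mapsto\alpha(b)h_\alpha$ span the symmetric operators on $\h$. To see this, use the roots that are sums of simple roots along paths in the Dynkin diagram.

Commutators of traceless symmetric operators span the antisymmetric ones. Commutators of antisymmetric operators with traceless symmetric ones span the traceless symmetric ones. So, at each order in $\hbar$, the term $\eta_n\partial^n$ is induced by a combination of $n$-fold commutators of the derivations $(v_\alpha)_0$. Thus $\eta$ is induced by a derivation of $\bar X[[\hbar]]$ divisible by $\hbar$, and we take its exponential.
\end{proof}

\begin{thm}\label{thm:class}
Let $\g$, $X$ and $\ell$ be as in Theorem \ref{thm:main}, and let $s,s'\in\mathfrak S$. The following are equivalent.
\begin{enumerate}
\item $X(s)\cong X(s')$ as $\hbar$-adic nonlocal vertex algebras.
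\item $X(s)\cong X(s')$ as $\hbar$-adic quantum vertex algebras.
\item $s'=g^*sg$ for some $g\in\cG$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (3), and take $\varphi$ from Lemma \ref{lem:realize}. The factor $e^{-\chi}$ does not affect $g^*\theta_sg=\theta_{s'}$, since $\chi$ is odd. By \eqref{eq:change}, $\varphi\ot\varphi$ conjugates $\Omega_{\theta_s}$ to $\Omega_{\theta_{s'}}$. So (2) follows from Theorem \ref{thm:untwist}. Clearly (2) implies (1).

Assume (1), and let $\varphi:U^{\theta_s}\to U^{\theta_{s'}}$ be an isomorphism. Skew symmetry in $U$ and \eqref{eq:skew} give
\[
 e^{z\partial}Y^{\theta_s}(-z)\sigma=Y^{\theta_s}(z)e^{-2\Omega_{\theta_s}(z)},
\]
and likewise for $s'$. The map $Y^{\theta_{s'}}(z)=Y(z)e^{\Omega_{\theta_{s'}}(z)}$ is injective on $U\widehat\ot U\widehat\ot\C((z))[[\hbar]]$ by Lemma \ref{lem:nondeg}. So $\varphi\ot\varphi$ conjugates $e^{-2\Omega_{\theta_s}}$ to $e^{-2\Omega_{\theta_{s'}}}$. Taking logarithms, it conjugates $\Omega_{\theta_s}$ to $\Omega_{\theta_{s'}}$. It follows that $\varphi$ is an automorphism of $U$.

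Let $D'=\varphi D\varphi^{-1}$, and build $\Omega'$ from $D'$. Separating the negative and the nonnegative powers of $z$, we obtain
\begin{equation}\label{eq:sep}
 \Omega'_{\theta_0}=\Omega_{\theta_0},\qquad \Omega'_s=\Omega_{s'} .
\end{equation}
Write $\theta_0=\hbar G(\partial)z^{-1}$, where $G=B_\hbar\sinh(\hbar\partial)/(\hbar\partial)$ is invertible over $\C[\partial][[\hbar]]$. Apply the first identity of \eqref{eq:sep} to $u\ot\varphi(x_j^+)$. Then contract the second factor with a $\C[[\hbar]]$-linear form taking the value $1$ on $\varphi(x_j^+)$. The result is
\[
 \sum_iG_{ij}(\partial)D_i'(-z)u=\sum_iP_{ij}(\partial)D_i(-z)u .
\]
Here $P$ does not depend on $u$, and its entries lie in $\C[\partial][[\hbar]]$ by (D2). Hence $D'(z)=g(\partial)D(z)$ for some matrix $g$ over $\C[\partial][[\hbar]]$.

The map $\theta\mapsto\Omega_\theta$ is injective, as one sees by evaluating on $x_i^+\ot x_j^+$. So \eqref{eq:change} and \eqref{eq:sep} give $g^*\theta_0g=\theta_0$ and $s'=g^*sg$. The first equality means that $g^*B_\hbar g=B_\hbar$. In particular, $g$ is invertible.

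It remains to prove the congruence condition on $g$. We have
\[
 D_i(z)\varphi(x_j^+)=\big((g^{-1})_{ij}(\partial)z^{-1}\big)\varphi(x_j^+),
\]
and $\varphi(x_j^+)\notin\hbar U$. By (D2), $g^{-1}|_{\partial=0}$ is an integer matrix $w^{-1}$, and $g^{-1}$ is independent of $\partial$ modulo $\hbar$. Thus $g\equiv w\pmod{\hbar\partial}$, and $\varphi$ maps vectors of root weight $\beta$ to vectors of root weight $w^{-1}\beta$.

Modulo $\hbar$, $\varphi$ induces an automorphism of the Poisson algebra $\bar X/\bar X_{-2}\bar X$. The augmentation ideal $\mathfrak m$ of this algebra is the ideal generated by all Poisson brackets, so it is preserved. Hence $\varphi$ acts bijectively on $\mathfrak m/\mathfrak m^2\cong\g$, and $w$ permutes the roots. Therefore $g\in\cG$.
\end{proof}

For $\g=\mathfrak{sl}_2$, the group $\cG$ consists of scalars and acts trivially on $\mathfrak S$. So the algebras $X(s)$ are pairwise non-isomorphic in this case.

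Finally, let $\mu$ be a diagram automorphism of order $N$, and let $\xi$ be a primitive $N$-th root of unity. The algebra attached in \cite[Section 8]{K26} to the $\mu$-twisted quantum affine algebra has
\[
 \log\tau^{\bullet,\bullet}_{ij}(z)=\sum_{p\in\Z_N}f_p(z-b_{i,\mu^p(j)}\hbar),\qquad
 f_p(z)=\log\frac{e^{z/2}-\xi^pe^{-z/2}}{1-\xi^p}\quad(p\ne0),
\]
with $f_0$ as in Section \ref{sec:limit}. Denote the corresponding element of $\mathfrak S$ by $s^\mu$.

\begin{coro}\label{coro:mu}
At every level, $X(s^\mu)$ is not isomorphic to the double Yangian algebra $X(0)$. If $X(s^\mu)\cong X(s^{\mu'})$, then $\mu$ and $\mu'$ have the same order.
\end{coro}

\begin{proof}
Since $f_p(-z)=f_{-p}(z)$, we have
\[
 s^\mu_{ij}\equiv-2\hbar\sum_{p\in\Z_N}b_{i,\mu^p(j)}f_p'(z)\pmod{\hbar^2}.
\]
The poles of $f'_p$ are the nonzero solutions of $e^z=\xi^p$, so different $p$ give disjoint sets of poles. Hence the matrix coefficient of $\hbar$ in $s^\mu$ has radius of convergence exactly $2\pi/N$. In particular, $s^\mu\ne0$. The group $\cG$ acts on this coefficient by congruence with constant invertible matrices, which preserves the radius. Both assertions now follow from Theorem \ref{thm:class}.
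\end{proof}

\end{document}
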